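\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,square]{natbib}
\renewcommand{\cite}{\citep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\dlp}{d_{\mathrm{LP}}}
\newcommand{\dbw}{d_{\mathrm{BW}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf\large STEIN'S METHOD, NONLINEAR SMOOTHING AND OPTIMAL EXPONENTS
IN FUNCTIONAL APPROXIMATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stein's method compares a random process $X$ with a target $Z$ through smooth
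functionals. A theorem of Barbour, Ross and Zheng turns such a comparison into
bounds for arbitrary events and for Lipschitz functionals. We prove a stronger
inequality under the same hypothesis, by using a nonlinear smoothing in place of
Gaussian convolution. For processes with the modulus of continuity of Brownian
motion, an error $\kappa$ for smooth functionals now gives L\'evy--Prokhorov and
bounded Wasserstein distances of orders $\kappa^{1/5}$ and $\kappa^{1/4}$, up to
logarithms, instead of $\kappa^{1/10}$ and $\kappa^{1/7}$. We show that the new
exponents are optimal. Moreover, the regularity of $X$ is needed only at a fine
scale, and the coefficient of $\kappa$ depends logarithmically on that scale.
The method also improves the known smoothing inequality for random fields.
\end{abstract}

\section{Introduction}

Stein's method \cite{Stein1972} estimates $|\E h(X)-\E h(Z)|$, where the law of
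$X$ is to be approximated by that of $Z$, and $h$ runs through a class of test
functions. Its extension to Brownian approximation is due to \cite{Barbour1990}.
That approach has since been applied to dependent sums \cite{Kasprzak2020},
random graphs \cite{DK2021}, queues \cite{BRZ2023} and dynamical systems
\cite{LNN2025}. Because it rests on Taylor expansion, it needs test functions
with a Lipschitz second derivative. Indicators of events are excluded, and so are
functionals as simple as the maximum of the path.

A smoothing inequality removes this restriction, at some cost in the rate.
For processes, such an inequality was proved in \cite[Theorem~1.1]{BRZ2024}.
If the error for smooth functionals is $\kappa$, and the paths are as regular as
those of Brownian motion, it bounds the L\'evy--Prokhorov distance by about
$\kappa^{1/10}$ and the bounded Wasserstein distance by about $\kappa^{1/7}$.

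In this paper we determine how much of this loss is necessary. The correct
exponents are $1/5$ and $1/4$. The upper bounds follow from
Theorem~\ref{thm:main}, which applies to any two c\`adl\`ag processes, with any
dependence structure. The lower bounds are given in Theorem~\ref{thm:lower}.
The two differ by a logarithmic factor, whose exact order we do not determine.

\subsection{Related approaches to smoothing}

In \cite{BRZ2024}, a functional is smoothed by averaging the path locally in time
and then adding Gaussian noise. The construction is adapted to random fields on
spheres in \cite{BGRS2024}, and is combined with carr\'e du champ methods in
\cite{BC2025}. Gaussian convolution is also the usual tool for arbitrary Borel
sets in $\R^m$, as in Yurinskii's coupling; see \cite{CMU2026} for recent results
and a survey. In the maximum norm, it bounds the third derivative of a smoothed
indicator by a quantity of order $m\log m$. We reduce this to $\sqrt m\log m$.

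The gain comes from obtaining the first two derivatives without convolution.
In Hilbert space this is achieved by the regularization of \cite{LL1986}. It is
closely connected with a lemma of \cite{Ilmanen1993}, which inserts a function
with Lipschitz gradient between a semiconvex and a semiconcave function.
\cite{Krystof2018} proved that the insertion is possible in every normed space,
and this fact is essential here. We also use the well-known device of replacing a
maximum by a smooth approximation whose derivatives grow logarithmically with the
dimension; see \cite{Bentkus1990} and \cite{CCK2014}. It was used to deduce weak
convergence from smooth bounds in \cite{Barbour1990} and \cite{BJ2009}.

For particular processes, arguments that use more structure can do better than
any general inequality. Examples are the couplings of random walks in
\cite{Borovkov1973} and \cite{KMT1976}. Another route, which applies Stein's
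method after discretizing time, is taken in \cite{CD2020} for independent summands
and in \cite{CKD2026} for mixing summands. Our optimality statement concerns what
can be deduced from a smooth bound together with regularity of the paths.

\subsection{Test functions and main results}

We use the setting of \cite{BRZ2024}. Let $\ID$ be the space of c\`adl\`ag paths
$w\colon[0,T]\to\R^d$, with $\|w\|:=\sup_t|w(t)|$, where $|\cdot|$ is the
Euclidean norm. Events and test functions are always taken to be Borel measurable
for the Skorokhod topology. For a symmetric $k$-linear form $Q$ on a normed space,
put $\|Q\|:=\sup_{\|v\|=1}|Q[v,\dots,v]|$. For $k\le3$, polarization shows that
this agrees with the multilinear norm up to an absolute factor. The letter $C$
denotes an absolute constant, which may change from line to line.

Let $M^0$ consist of the twice Fr\'echet differentiable $h\colon\ID\to\R$ for which
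\[
 \|h\|_{M^0}:=\sup_w|h(w)|+\sup_w\|Dh(w)\|+\sup_w\|D^2h(w)\|
 +\sup_{v\ne w}\frac{\|D^2h(v)-D^2h(w)\|}{\|v-w\|}<\infty .
\]
With $I_t:=\mathbf 1_{[t,T]}$, let $M^0_c$ be the set of $h\in M^0$ such that
\begin{equation}\label{eq:Mc}
 \bigl|D^2h(w)[x_1I_r,x_2(I_s-I_t)]\bigr|\le c\,|x_1|\,|x_2|\,|s-t|^{1/2}
\end{equation}
for all $w\in\ID$, $r,s,t\in[0,T]$ and $x_1,x_2\in\R^d$. Our hypothesis on the
random elements $X$ and $Z$ of $\ID$ is that, for some $\kappa_1,\kappa_2\ge0$,
\begin{equation}\label{eq:hyp}
 |\E h(X)-\E h(Z)|\le\kappa_1\|h\|_{M^0}+c\,\kappa_2
 \qquad\text{for all } c>0 \text{ and } h\in M^0_c .
\end{equation}

For $K\subseteq\ID$, write $K^\theta:=\{w:\dist(w,K)<\theta\}$ and
$K^{-\theta}:=((K^c)^\theta)^c$, with distances in the sup norm. (For Borel $K$,
the set $K^\theta$ is analytic, so its probability is well defined.) The
L\'evy--Prokhorov distance $\dlp(X,Z)$ is the infimum of the $\theta>0$ such that
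$\IP(X\in K)\le\IP(Z\in K^\theta)+\theta$ for all events $K$. The bounded
Wasserstein distance $\dbw(X,Z)$ is the supremum of $|\E h(X)-\E h(Z)|$ over the
$1$-Lipschitz $h$ with $|h|\le1$. Finally, define
\[
 w_\eps(s):=\frac1{2\eps}\int_{s-\eps}^{s+\eps}w(u)\,du,
 \qquad \omega_w(\eps):=\sup_{|s-t|\le\eps}|w(s)-w(t)|,
\]
where $w$ is continued by $w(0)$ to the left of $0$ and by $w(T)$ to the right of
$T$. Note that $\|w-w_\eps\|\le\omega_w(\eps)$.

\begin{theorem}\label{thm:main}
Suppose that $X$ and $Z$ satisfy \eqref{eq:hyp}. Let $0<\eta\le\eps\le T$, and put
\begin{gather*}
 L:=\log(eT/\eta),\qquad R_X:=\|X-X_\eta\|,\qquad
 R_Z:=\|Z-Z_\eps\|+\|Z-Z_\eta\|,\\
 \Gamma(\theta):=\kappa_1\Bigl(1+\frac{L\sqrt{dT/\eps}+L^2}{\theta^3}\Bigr)
   +\kappa_2\,\frac{L}{\theta^2\sqrt\eta}.
\end{gather*}
Then, for every $\theta>0$ and every event $K\subseteq\ID$,
\begin{equation}\label{eq:sets}
 \IP(X\in K)\le\IP(Z\in K^{50\theta})+C\,\Gamma(\theta)
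 +\IP(R_X\ge\theta)+2\IP(R_Z\ge\theta),
\end{equation}
and hence
\begin{equation}\label{eq:twosided}
\begin{split}
 |\IP(X\in K)-\IP(Z\in K)|\le{}&C\,\Gamma(\theta)+\IP(R_X\ge\theta)
 +2\IP(R_Z\ge\theta)\\
 &+\IP(Z\in K^{50\theta}\setminus K^{-50\theta}).
\end{split}
\end{equation}
Furthermore, for $0<\theta\le1$,
\begin{equation}\label{eq:lip}
 \dbw(X,Z)\le C\bigl\{\theta+\theta\,\Gamma(\theta)
 +\E(R_X\wedge1)+\E(R_Z\wedge1)\bigr\}.
\end{equation}
\end{theorem}

\begin{remark}
(i) For $\eta=\eps$, the regularity terms are those of
\cite[Theorem~1.1]{BRZ2024}, apart from numerical constants. That theorem has a
noise level $\delta$, and its spatial error is at least of order
$\theta:=\delta\sqrt{dT}$. Put $\nu:=T/\eps$, so that $L=\log(e\nu)$.
For $\theta\le1$, the coefficients of $\kappa_1$ and $\kappa_2$ have the following
orders.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
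 & earlier bound & Theorem~\ref{thm:main}\\ \hline
events, $\kappa_1$ & $d^{3/2}\nu^3\,\theta^{-3}$ & $L\sqrt{d\nu}\,\theta^{-3}$\\
events, $\kappa_2$ & $d\nu^{3/2}\,\eps^{-1/2}\theta^{-2}$
   & $L\,\eps^{-1/2}\theta^{-2}$\\
Lipschitz functionals, $\kappa_1$ & $d\nu^2\,\theta^{-2}$
   & $L\sqrt{d\nu}\,\theta^{-2}$\\
Lipschitz functionals, $\kappa_2$ & $\sqrt{d\nu}\,\eps^{-1/2}\theta^{-1}$
   & $L\,\eps^{-1/2}\theta^{-1}$
\end{tabular}
\end{center}
The constants in \cite{BRZ2024} are explicit; we have not tracked ours.

\smallskip\noindent
(ii) Taking $\eta$ much smaller than $\eps$ weakens what has to be known about
$X$, and affects the coefficient of $\kappa_1$ only through $L$. The term $R_X$
cannot be dropped altogether. To see this, let $Z$ be Brownian motion on $[0,1]$.
Choose continuous $e_1,\dots,e_n$, bounded by $1$, such that $(e_i(t))_{i\le n}$
visits every point of $\{-1,1\}^n$ before time $1/n$. Put
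$X:=Z+n^{-1}\sum_i\xi_ie_i$, with independent random signs $\xi_i$. Adding the
summands one at a time gives \eqref{eq:hyp} with $\kappa_1=1/(2n)$ and
$\kappa_2=0$. However, $\sup_{t\le1/n}|X(t)|\to1$ in probability, so $X$ does not
converge weakly to $Z$.
\end{remark}

To obtain rates, take $T=1$. We say that a process $Y$ has \emph{Brownian modulus},
with constant $b\ge1$, if
\begin{equation}\label{eq:mod}
 \IP\bigl(\omega_Y(\eps)\ge t\bigr)\le b\,\eps^{-1}e^{-t^2/(b\eps)},
 \qquad 0<\eps\le1,\ t>0.
\end{equation}
Brownian motion has this property, by the reflection principle and a union bound.

\begin{corollary}\label{cor:rates}
Let $T=1$. Suppose that \eqref{eq:hyp} holds and that $Z$ satisfies
\eqref{eq:mod}. For $a\ge2$ and $0<r\le\frac12$, put $\ell:=\log(1/r)$ and
$\eta:=r^a$. Then, with $C'=C'(a,b,d)$,
\begin{align}
 \dlp(X,Z)&\le C'\sqrt\ell\,\bigl(r+\kappa_1r^{-4}+\kappa_2r^{-2-a/2}\bigr)
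   +\IP\bigl(\|X-X_\eta\|\ge r\sqrt{12b\ell}\,\bigr),\label{eq:corLP}\\
 \dbw(X,Z)&\le C'\sqrt\ell\,\bigl(r+\kappa_1r^{-3}+\kappa_2r^{-1-a/2}\bigr)
   +C\,\E\bigl(\|X-X_\eta\|\wedge1\bigr).\label{eq:corBW}
\end{align}
If $X$ also satisfies \eqref{eq:mod}, then, with $\Psi(r):=r\sqrt{\log(2+1/r)}$,
$\Psi(0):=0$ and $C'=C'(b,d)$,
\begin{equation}\label{eq:rates}
 \dlp(X,Z)\le C'\,\Psi\bigl(\kappa_1^{1/5}+\kappa_2^{1/4}\bigr),\qquad
 \dbw(X,Z)\le C'\,\Psi\bigl(\kappa_1^{1/4}+\kappa_2^{1/3}\bigr).
\end{equation}
\end{corollary}

In place of the exponents $\frac15,\frac14,\frac14,\frac13$ in \eqref{eq:rates},
the theorem of \cite{BRZ2024} gives $\frac1{10},\frac17,\frac17,\frac14$.
When $\kappa_2=0$, we may take $a$ as large as we like. The rates in
\eqref{eq:rates} then hold as soon as $\E(\|X-X_\eta\|\wedge1)\le b'\eta^\beta$
for all $\eta\le1$ and some $b',\beta>0$, with $C'$ depending also on $b'$ and
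$\beta$.

The next theorem shows that none of the four exponents can be increased.

\begin{theorem}\label{thm:lower}
Let $T=d=1$, and let $Z$ be standard Brownian motion. There are absolute constants
$b\ge1$ and $c_0>0$ with the following property. For each of the inequalities
\begin{align*}
 \dlp(X,Z)&\ge c_0\kappa_1^{1/5}, & \dlp(X,Z)&\ge c_0\kappa_2^{1/4},\\
 \dbw(X,Z)&\ge c_0\kappa_1^{1/4}, & \dbw(X,Z)&\ge c_0\kappa_2^{1/3},
\end{align*}
there is a sequence of continuous processes $X$ that satisfy this inequality,
\eqref{eq:mod} and \eqref{eq:hyp}. Along the sequence, the $\kappa_i$ that appears
is positive and tends to zero, and the other is zero.
\end{theorem}

We now revisit the two examples treated in \cite{BRZ2024}.

\begin{example}
Let $X(t):=n^{-1/2}S_{\lfloor nt\rfloor}$, $0\le t\le1$, where $S_k$ is a random
walk whose i.i.d.\ steps have mean zero, variance one and finite third absolute
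moment $\mu_3$. Let $Z$ be Brownian motion. Then \eqref{eq:hyp} holds with
$\kappa_1,\kappa_2=O(n^{-1/2})$, by \cite[Theorem~1 and Remark~2]{Barbour1990};
see \cite[Example~1.8]{BRZ2024}. The inequality of \cite{FN1971} states that
\[
 \IP(|S_k|\ge x)\le Ck\mu_3x^{-3}+2e^{-x^2/(Ck)} .
\]
By Etemadi's inequality, a bound of the same form holds for $\max_{j\le k}|S_j|$.
Applying it on $\lceil1/\eta\rceil$ intervals of length $\eta\ge1/n$ gives
\[
 \IP(\omega_X(\eta)\ge t)\le C\mu_3n^{-1/2}t^{-3}+C\eta^{-1}e^{-t^2/(C\eta)} .
\]
Take $a=4$, so that the last term is $O(r)$ for $t\ge r$. With $r=n^{-1/10}$, the
probability in \eqref{eq:corLP} is $O(r)$. With $r=n^{-1/8}$, integration over
$t\in[r,1]$ shows that the expectation in \eqref{eq:corBW} is $O(r)$. Hence
\[
 \dlp(X,Z)=O\bigl(n^{-1/10}\sqrt{\log n}\bigr),\qquad
 \dbw(X,Z)=O\bigl(n^{-1/8}\sqrt{\log n}\bigr).
\]
Under the same assumptions, \cite{BRZ2024} obtain $n^{-1/56}\sqrt{\log n}$ and
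$n^{-1/30}$. Even with all moments finite, their exponents only approach $1/20$
and $1/14$. Couplings that use the independence of the steps remain better, giving
$n^{-1/8}$ and $n^{-1/6}$ \cite{Borovkov1973,KMT1976}.
\end{example}

\begin{example}
Let $X$ be the normalized process of edge and two-star counts in the random graph
$\mathcal G(n,p)$, with $p$ fixed, as in \cite[Section~6]{DK2021} and
\cite[Example~1.10]{BRZ2024}. The latter reference records three facts. The limit
is $Z(t)=\sqrt{p(1-p)}\,tW(t^2/2)\,(1,2p)$, with $W$ a Brownian motion. The bound
\eqref{eq:hyp} holds with $\kappa_1=C\sqrt{(\log n)/n}$ and $\kappa_2=0$. Finally,
$\IP(\|X-X_\eta\|>t)=O(\eta^2t^{-6})$ for $1/n<\eta<1$.

Since $\omega_Z(\eps)\le C\{\omega_W(\eps)+\eps\|W\|\}$, the limit satisfies
\eqref{eq:mod}. Corollary~\ref{cor:rates}, with $a=4$ and with $r=\kappa_1^{1/5}$
or $r=\kappa_1^{1/4}$, gives
\[
 \dlp(X,Z)=O\bigl(n^{-1/10}(\log n)^{3/5}\bigr),\qquad
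 \dbw(X,Z)=O\bigl(n^{-1/8}(\log n)^{5/8}\bigr).
\]
The rates in \cite{BRZ2024} are $n^{-1/20+o(1)}$ and $n^{-1/14+o(1)}$.
\end{example}

The method does not depend on the index set being an interval. In the next result,
$\omega$ is defined using the metric of the index set, and $d_{\mathrm W}(X,Z)$ is
the supremum of $|\E h(X)-\E h(Z)|$ over all $h$ that are $1$-Lipschitz for the
sup norm.

\begin{theorem}\label{thm:fields}
Let $\mathcal M$ be a compact metric space covered by $m$ closed balls of radius
$\eps$. Let $X$ and $Z$ be random elements of $C(\mathcal M;\R^d)$ with integrable
norms. Suppose that $|\E h(X)-\E h(Z)|\le\kappa$ whenever $\|Dh\|\le1$,
$\|D^2h\|\le1$ and $D^2h$ is $1$-Lipschitz. Then, for $0<\theta\le1$,
\[
 d_{\mathrm W}(X,Z)\le\E\omega_X(\eps)+\E\omega_Z(\eps)+4\theta
 +C\kappa\,\theta^{-2}\sqrt{dm}\,\log(em).
\]
\end{theorem}

On the $n$-sphere, suppose that both expected moduli are $O(\eps^\alpha)$. Taking
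$\theta=\eps^\alpha$ and optimizing gives
$d_{\mathrm W}=O(\kappa^{2\alpha/(6\alpha+n)}\log(1/\kappa))$. As $\alpha\to1$, the
exponent tends to $2/(n+6)$. The corresponding limit in \cite{BGRS2024} is
$1/(4n+3)$.

Theorems~\ref{thm:main} and~\ref{thm:fields} rest on the following lemma. Write
$E_m:=(\R^d)^m$, with the norm $\|x\|:=\max_{i\le m}|x_i|$.

\begin{lemma}\label{lem:smooth}
Let $f\colon E_m\to\R$ be $1$-Lipschitz, and let $\delta>0$. There is an infinitely
differentiable $g\colon E_m\to\R$ such that, at every point,
\[
 |g-f|\le2\delta,\quad \|Dg\|\le1,\quad
 \|D^2g\|\le\frac{C\log(em)}{\delta},\quad
 \|D^3g\|\le\frac{C\sqrt{dm}\,\log(em)}{\delta^2}.
\]
\end{lemma}

The factor $\sqrt m$ is necessary; see Remark~\ref{rem:sharp}.

\section{Proofs}

We first record the properties of the $\ell_p$ norm that we need. On $E_m$, put
\[
 p:=\max\{4,\log_2m\},\qquad S(x):=\sum_{i=1}^m|x_i|^p,\qquad
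 \|x\|_p:=S(x)^{1/p},
\]
so that $\|x\|\le\|x\|_p\le2\|x\|$. For a function $u$ on $E_m$, write
\[
 \Delta_vu(x):=u(x+v)+u(x-v)-2u(x).
\]

\begin{lemma}\label{lem:lp}
{\rm(i)} The function $q:=\|\cdot\|_p^2$ satisfies $\Delta_vq(x)\le8p\|v\|^2$ for
all $x,v\in E_m$.

\noindent{\rm(ii)} For $\theta>0$, there is a $C^3$ function
$g_0\colon E_m\to[0,1]$ that equals $0$ on $\{\|x\|\le\theta\}$ and $1$ on
$\{\|x\|\ge3\theta\}$, with $\|D^kg_0\|\le Cp^{k-1}\theta^{-k}$ for $k=1,2,3$.
\end{lemma}

\begin{proof}
(i) For $x\ne0$, the concavity of $t\mapsto t^{2/p}$ and H\"older's inequality give
\[
 D^2q(x)[v,v]\le\frac2p\,S(x)^{2/p-1}\,p(p-1)\sum_i|x_i|^{p-2}|v_i|^2
 \le2(p-1)\|v\|_p^2\le8p\|v\|^2 .
\]
If the line through $x$ in direction $v$ avoids the origin, the claim follows from
$\Delta_vq(x)=\int_{-1}^1(1-|t|)D^2q(x+tv)[v,v]\,dt$. Otherwise
$\Delta_vq(x)=2q(v)\le8\|v\|^2$.

(ii) For $k\le3$ and $x\ne0$, H\"older's inequality and $m^{k/p}\le8$ give
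\[
 \|D^kS(x)\|\le Cp^k\sum_i|x_i|^{p-k}\le Cp^k\,S(x)\,\|x\|_p^{-k}.
\]
By the chain rule, the $k$th derivative of $\log\|x\|_p=p^{-1}\log S(x)$ has norm
at most $Cp^{k-1}\|x\|_p^{-k}$. Fix a smooth $\chi_0\colon\R\to[0,1]$ that equals
$0$ on $(-\infty,\log2]$ and $1$ on $[\log3,\infty)$. Then
$g_0(x):=\chi_0(\log\|x\|_p-\log\theta)$, with $g_0(0):=0$, has the stated
properties, because its derivatives vanish unless $\|x\|_p\ge2\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Put $\Lambda:=2p/\delta$.

\smallskip\noindent\emph{Step 1: one-sided bounds on second differences.} Define
\[
 f^+(x):=\delta+\inf_y\Bigl\{f(y)+\frac{q(x-y)}{4\delta}\Bigr\},\qquad
 f^-(x):=-\delta+\sup_y\Bigl\{f(y)-\frac{q(x-y)}{4\delta}\Bigr\}.
\]
Since $q\ge\|\cdot\|^2$ and $t-t^2/(4\delta)\le\delta$, we have
$f-\delta\le f^-\le f\le f^+\le f+\delta$. The substitution $y=x-z$ shows that
$f^+$ and $f^-$ are $1$-Lipschitz. An upper bound on $\Delta_v$ is preserved under
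infima, and a lower bound under suprema. Hence Lemma~\ref{lem:lp}(i) gives
\[
 \Delta_vf^+\le\Lambda\|v\|^2,\qquad \Delta_vf^-\ge-\Lambda\|v\|^2
 \qquad\text{for all } v .
\]

\noindent\emph{Step 2: insertion.} This step is a form of the insertion theorem of
\cite{Krystof2018}; we give the argument in order to keep track of the constants.
Let $\mathcal U$ be the set of $1$-Lipschitz functions $u'\le f^+$ such that
$\Delta_vu'\ge-\Lambda\|v\|^2$ for all $v$. It contains $f^-$, and its pointwise
supremum $u$ belongs to $\mathcal U$. For fixed $v$, consider
\[
 u_v(x):=\tfrac12\{u(x+v)+u(x-v)\}-\tfrac12\Lambda\|v\|^2 .
\]
Up to a constant, this is an average of translates of $u$. So it is $1$-Lipschitz,
and its second differences obey the same lower bound as those of $u$. Also
\[
 u_v(x)\le\tfrac12\{f^+(x+v)+f^+(x-v)\}-\tfrac12\Lambda\|v\|^2\le f^+(x).
\]
Thus $u_v\in\mathcal U$, and so $u_v\le u$; that is,
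$\Delta_vu\le\Lambda\|v\|^2$. We have shown that
\begin{equation}\label{eq:u}
 |u-f|\le\delta\qquad\text{and}\qquad|\Delta_vu|\le\Lambda\|v\|^2
 \quad\text{for all } v .
\end{equation}

\noindent\emph{Step 3: the third derivative.} Fix a probability density $\varphi$
that is the square of a smooth function supported in $[-1,1]$. Then
$J:=\int_{\{\varphi>0\}}(\varphi')^2/\varphi$ is finite. Let $\xi\in E_m$ have $dm$
independent real coordinates $\xi_j$ with density $\varphi$. Put
\[
 \sigma:=\delta/\sqrt d,\qquad g(x):=\E u(x+\sigma\xi).
\]
Then $g$ is smooth and $1$-Lipschitz. Since $\|\sigma\xi\|\le\delta$, we have
$|g-f|\le2\delta$. By \eqref{eq:u}, $|\Delta_vg|\le\Lambda\|v\|^2$.
Differentiating the density of $x+\sigma\xi$ with respect to $x$ gives
\[
 D(\Delta_vg)(x)[z]=-\frac1\sigma\,
 \E\Bigl[\Delta_vu(x+\sigma\xi)\sum_{j=1}^{dm}z_j
 \frac{\varphi'(\xi_j)}{\varphi(\xi_j)}\Bigr],
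\]
where the $z_j$ are the real coordinates of $z$. The terms of the sum are
independent and centred, so its second moment is $J\sum_jz_j^2\le Jm\|z\|^2$.
Therefore
\[
 |D(\Delta_vg)(x)[z]|\le\Lambda\delta^{-1}\sqrt{Jdm}\,\|v\|^2\|z\| .
\]
In this bound and in that for $\Delta_vg$, replace $v$ by $tv$, divide by $t^2$ and
let $t\to0$. This gives $\|D^2g\|\le\Lambda$ and
$\|D^3g\|\le\Lambda\delta^{-1}\sqrt{Jdm}$. Since $p\le C\log(em)$, the lemma follows.
\end{proof}

The next lemma reduces a path to two finite-dimensional vectors, one for each of
the scales $\eps$ and $\eta$.

\begin{lemma}\label{lem:sample}
Let $0<\eta\le\eps\le T$, $m:=\lceil4T/\eps\rceil$ and $N:=\lceil4T/\eta\rceil$.
There are measurable linear maps $A\colon\ID\to E_m$ and $B\colon\ID\to E_N$, of
norm at most $2$, such that, for all $w\in\ID$,
\begin{align}
 \|Bw\|&\le\|w-w_\eps\|+\|w-w_\eta\|,\label{eq:B}\\
 \|w\|&\le\|Aw\|+\tau(w),\qquad\text{where }\
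   \tau(w):=4\|Bw\|+16\|w-w_\eta\| .\label{eq:sample}
\end{align}
Moreover, for $Q\in\{A,B\}$, $x\in\R^d$ and $s,t\in[0,T]$,
\begin{equation}\label{eq:short}
 \|Q(x(I_s-I_t))\|\le4|x|\sqrt{|s-t|/\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Divide $[0,T]$ into $m$ equal cells. Their length lies between $\eps/5$ and
$\eps/4$. Let $Aw$ be the vector of the averages of $w$ over the cells, so that
$\|Aw\|\le\|w\|$. Define $A'\colon\ID\to E_N$ in the same way, with $N$ cells.

For $s\in[0,T]$, the window $[s-\eps,s+\eps]$ meets $[0,T]$ in an interval of length
at least $\eps$. The cells wholly inside the window thus have total length at least
$\eps/2$, which is a quarter of its length. So, for any continuation of $w$ to $\R$
by constants of modulus at most $\|w\|$,
\begin{equation}\label{eq:window}
 \Bigl|\frac1{2\eps}\int_{s-\eps}^{s+\eps}w(u)\,du\Bigr|
 \le\tfrac14\|Aw\|+\tfrac34\|w\| .
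\end{equation}
At scale $\eta$, the same argument gives
$\|w_\eta\|\le\frac14\|A'w\|+\frac34\|w\|$, and hence
\begin{equation}\label{eq:fine}
 \|w\|\le\|A'w\|+4\|w-w_\eta\| .
\end{equation}

The average $w_\eps$ gives positive weight to the single value $w(0)$, which would
violate \eqref{eq:short}. We therefore let $\tilde w_\eps$ be defined like $w_\eps$,
except that $w$ is continued to the left of $0$ by
$\bar w:=\eta^{-1}\int_0^\eta w(u)\,du$. Put
\[
 Bw:=A'(w-\tilde w_\eps).
\]
This map has norm at most $2$. Both $A$ and $B$ are measurable, being formed from
integrals of $w$ and from $w(T)$. Since
\[
 \|\tilde w_\eps-w_\eps\|\le\tfrac12|w(0)-\bar w|=|w(0)-w_\eta(0)|,
\]
we obtain \eqref{eq:B}. By \eqref{eq:window},
\[
 \|A'w\|\le\|Bw\|+\|\tilde w_\eps\|\le\|Bw\|+\tfrac14\|Aw\|+\tfrac34\|w\| .
\]
Substituting this into \eqref{eq:fine} and rearranging gives \eqref{eq:sample}.

Finally, let $w=x(I_s-I_t)$ and $y:=|s-t|/\eta$. Then $\|Aw\|$ and $\|A'w\|$ are at
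most $5|x|y$. Because $w(T)=0$, we also have $\|\tilde w_\eps\|\le|x|y$. Hence
$\|Qw\|\le|x|\min\{2,6y\}\le4|x|\sqrt y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A$, $B$ and the seminorm $\tau$ from Lemma~\ref{lem:sample}. Put
$H:=L\sqrt{dT/\eps}+L^2$, and note that $\log(em)\le\log(eN)\le3L$.

Let $Q\in\{A,B\}$, and let $g$ be a $C^3$ function on the target space of $Q$ with
\begin{equation}\label{eq:adm}
 |g|\le C(1+\theta^{-1}),\quad\|Dg\|\le C\theta^{-1},\quad
 \|D^2g\|\le CL\theta^{-2},\quad\|D^3g\|\le CH\theta^{-3}.
\end{equation}
Since $H\ge L^2\ge1$, we have $\theta^{-1}\le(H\theta^{-3})^{1/3}$ and
$L\theta^{-2}\le(H\theta^{-3})^{2/3}$. Hence
$\|g\circ Q\|_{M^0}\le C(1+H\theta^{-3})$. By \eqref{eq:short}, the function
$g\circ Q$ satisfies \eqref{eq:Mc} with $c=CL\theta^{-2}\eta^{-1/2}$. So
\eqref{eq:hyp} yields
\begin{equation}\label{eq:transfer}
 |\E g(QX)-\E g(QZ)|\le C\,\Gamma(\theta).
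\end{equation}

\noindent\emph{Regularity of $X$.} The function $g_0$ of Lemma~\ref{lem:lp}(ii), on
$E_N$, satisfies \eqref{eq:adm}. By \eqref{eq:transfer} and \eqref{eq:B},
\[
 \IP(\|BX\|\ge3\theta)\le\IP(\|BZ\|>\theta)+C\,\Gamma(\theta)
 \le\IP(R_Z\ge\theta)+C\,\Gamma(\theta).
\]
It follows that, for every $\theta>0$,
\begin{equation}\label{eq:tauX}
 \IP(\tau(X)\ge28\theta)\le\IP(R_X\ge\theta)+\IP(R_Z\ge\theta)+C\,\Gamma(\theta).
\end{equation}
For the target, \eqref{eq:B} gives $\tau(Z)\le20R_Z$.

\smallskip\noindent\emph{Events.} Put
\[
 F:=\{Aw:w\in K,\ \tau(w)<28\theta\},\qquad
 f(x):=\max\{0,\theta-\dist(x,F)\},
\]
with $f=0$ if $F$ is empty. Apply Lemma~\ref{lem:smooth} with $\delta=\theta/6$, to
obtain $g$ with $|g-f|\le\theta/3$. Fix a smooth $\chi\colon\R\to[0,1]$ that equals
$0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Then
$g_1:=\chi(g/\theta)$ equals $1$ on $F$ and vanishes where $\dist(x,F)\ge\theta$.
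By the chain rule, it satisfies \eqref{eq:adm}. Therefore
\begin{align*}
 \IP(X\in K)&\le\E g_1(AX)+\IP(\tau(X)\ge28\theta)\\
 &\le\IP(\dist(AZ,F)<\theta)+C\,\Gamma(\theta)+\IP(\tau(X)\ge28\theta).
\end{align*}
Suppose that $\dist(AZ,F)<\theta$ and $R_Z<\theta$. By \eqref{eq:sample}, there is
then a $w\in K$ with
\[
 \|Z-w\|\le\|AZ-Aw\|+\tau(Z)+\tau(w)<\theta+20\theta+28\theta .
\]
So $\IP(\dist(AZ,F)<\theta)\le\IP(Z\in K^{50\theta})+\IP(R_Z\ge\theta)$. Together
with \eqref{eq:tauX}, this proves \eqref{eq:sets}. Applying \eqref{eq:sets} to $K$
and to $K^c$ gives \eqref{eq:twosided}.

\smallskip\noindent\emph{Lipschitz functionals.} For a $1$-Lipschitz $h$, define
\begin{equation}\label{eq:f}
 f(x):=\inf_{v}\bigl\{h(v)+\tau(v)+\|Av-x\|\bigr\},\qquad x\in E_m .
\end{equation}
Taking $v=w$ shows that $f(Aw)\le h(w)+\tau(w)$. By \eqref{eq:sample},
$h(w)\le h(v)+\|Av-Aw\|+\tau(v)+\tau(w)$ for every $v$. Hence $f$ is finite and
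$1$-Lipschitz, and
\begin{equation}\label{eq:fh}
 |f(Aw)-h(w)|\le\tau(w).
\end{equation}
Now let $|h|\le1$ and $\theta\le1$. Truncate $f$ to take values in $[-1,1]$, after
which \eqref{eq:fh} holds with $\tau(w)\wedge2$ on the right. Take $g$ from
Lemma~\ref{lem:smooth} with $\delta=\theta$. Then $g/\theta$ satisfies
\eqref{eq:adm}, and so
\[
 |\E h(X)-\E h(Z)|\le4\theta+C\theta\,\Gamma(\theta)
 +\E(\tau(X)\wedge2)+\E(\tau(Z)\wedge2).
\]
The last term is at most $20\,\E(R_Z\wedge1)$. For $t\le1$, we have
$\Gamma(t)\le2\kappa_1Ht^{-3}+\kappa_2L\eta^{-1/2}t^{-2}$, so that
$\int_\theta^1\Gamma(t)\,dt\le\theta\,\Gamma(\theta)$. Hence, by \eqref{eq:tauX},
\begin{align*}
 \E(\tau(X)\wedge2)&\le28\theta+28\int_\theta^1\IP(\tau(X)\ge28t)\,dt\\
 &\le C\bigl\{\theta+\E(R_X\wedge1)+\E(R_Z\wedge1)+\theta\,\Gamma(\theta)\bigr\}.
\end{align*}
This proves \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
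Let $Aw\in E_m$ list the values of $w$ at the centres of the balls, and put
$\tau(w):=\omega_w(\eps)$. Then $\tau$ is a seminorm, and
$\|Aw\|\le\|w\|\le\|Aw\|+\tau(w)$. So, for a $1$-Lipschitz $h$, the function $f$ in
\eqref{eq:f} is $1$-Lipschitz and satisfies \eqref{eq:fh}. Take $g$ from
Lemma~\ref{lem:smooth} with $\delta=\theta$. Then
$|g(Aw)-h(w)|\le\omega_w(\eps)+2\theta$. After division by
$C\theta^{-2}\sqrt{dm}\log(em)$, the function $g\circ A$ is an admissible test
function, and the bound follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Take $\eps=r^2$ and $\theta=r\sqrt{12b\ell}$ in Theorem~\ref{thm:main}. Since
$R_Z\le2\omega_Z(\eps)$, \eqref{eq:mod} gives
$\IP(R_Z\ge\theta)\le br^{-2}e^{-3\ell}=br$, and so $\E(R_Z\wedge1)\le\theta+br$.
Also $L=1+a\ell\le C'\ell\le C'/r$, which implies that
\[
 \Gamma(\theta)\le C'\bigl(\kappa_1r^{-4}+\kappa_2r^{-2-a/2}\bigr).
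\]
Now \eqref{eq:corLP} follows from \eqref{eq:sets}. The bound \eqref{eq:corBW}
follows from \eqref{eq:lip} if $\theta\le1$, and is trivial otherwise.

If $X$ satisfies \eqref{eq:mod}, take $a=2$ and bound $R_X$ as we did $R_Z$. Choose
$r=\kappa_1^{1/5}+\kappa_2^{1/4}$ in \eqref{eq:corLP} and
$r=\kappa_1^{1/4}+\kappa_2^{1/3}$ in \eqref{eq:corBW}. If this value exceeds
$\frac12$, then \eqref{eq:rates} is trivial; if it is zero, let $r\to0$.
\end{proof}

It remains to prove the lower bounds. The first construction uses the familiar fact
that a law with too few atoms is far from a Gaussian law in high dimension; a
related lattice argument appears in \cite{Zhai2018}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m\to\infty$ through the powers of $2$. For $1\le j\le m$, let $\phi_j$ be the
tent function on $[(j-1)/m,j/m]$ with slopes $\pm\sqrt m$ and height
$1/(2\sqrt m)$. For $x\in\R^m$ and $w\in\ID$, put
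\[
 \Phi x:=\sum_{j=1}^mx_j\phi_j,\qquad
 \lambda_j(w):=\sqrt m\Bigl\{2w\Bigl(\frac{2j-1}{2m}\Bigr)
   -w\Bigl(\frac{j-1}m\Bigr)-w\Bigl(\frac jm\Bigr)\Bigr\},
\]
and $\lambda:=(\lambda_j)_{j\le m}$. With the maximum norm on $\R^m$,
\[
 \lambda(\Phi x)=x,\qquad\|\Phi x\|=\frac{\|x\|}{2\sqrt m},\qquad
 \|\lambda(w)\|\le4\sqrt m\,\|w\| .
\]
Since $\lambda_j(Z)=\int\phi_j'\,dZ$, the vector $G:=\lambda(Z)$ is standard normal,
and $\E[Z(t)G_j]=\phi_j(t)$. Hence $Y:=Z-\Phi G$ is independent of $G$, and
$\lambda(Y)=0$.

We give two constructions of a process $X^*$, a closed set $F\subseteq\R^m$ and a
number $s=s_m\to0$, such that
\begin{equation}\label{eq:sep}
 \IP(\lambda(X^*)\in F)\ge\tfrac12,\qquad
 \IP\bigl(\dist(G,F)<4s\sqrt m\,\bigr)=o(s).
\end{equation}
In the first, $X^*$ satisfies \eqref{eq:hyp} with $(\kappa_1,\kappa_2)=(Cs^4,0)$.
In the second, it does so with $(\kappa_1,\kappa_2)=(0,Cs^3)$.

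\smallskip\noindent\emph{First construction.} Let $U$ be an orthogonal $m\times m$
matrix with entries $\pm m^{-1/2}$, that is, a normalized Hadamard matrix. Let $\xi$
be uniform on $\{-1,1\}^m$ and independent of $Z$. Put
\[
 X^*:=Y+\Phi U\xi,\qquad F:=U\{-1,1\}^m,\qquad s:=\frac1{16\sqrt m}.
\]
Then $\lambda(X^*)\in F$. The set $F$ has $2^m$ points, and the density of $G$ is at
most $(2\pi)^{-m/2}$. So
\begin{equation}\label{eq:count}
 \IP\bigl(\dist(G,F)<\tfrac14\bigr)\le2^m\,2^{-m}\,(2\pi)^{-m/2}=(2\pi)^{-m/2},
\end{equation}
which gives \eqref{eq:sep}.

Let $v_i$ be the image under $\Phi$ of the $i$th column of $U$, so that
$\|v_i\|=1/(2m)$. Then $X^*=Y+\sum_i\xi_iv_i$ and $Z=Y+\sum_iG_i'v_i$, where
$G':=U^{\top}G$ is standard normal. Replace $\xi_i$ by $G_i'$, one index at a time.
Their first two moments agree, so Taylor's theorem gives, for $h\in M^0$,
\[
 |\E h(X^*)-\E h(Z)|\le m\,\frac{1+\E|G_1|^3}{6}\,\frac{\|h\|_{M^0}}{(2m)^3}
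 \le\frac{\|h\|_{M^0}}{m^2}=(16s)^4\|h\|_{M^0}.
\]

\noindent\emph{Second construction.} Let $\zeta$ be a random sign independent of
$Z$, and let $\beta:=\sqrt{8\log m}$. Put
\[
 X^*:=Z+\beta\zeta\phi_1,\qquad F:=\{x:|x_1|\ge\beta\},\qquad
 s:=\frac{\beta}{8\sqrt m}.
\]
Then $\lambda(X^*)\in F$ whenever $\zeta G_1\ge0$, and
$\IP(|G_1|>\beta/2)\le2/m$. This gives \eqref{eq:sep}.

Let $h\in M^0_c$. If $y$ and $y'$ are indicators of intervals of the form
$[t,t')\subseteq[0,1/m]$, then \eqref{eq:Mc} implies that
$|D^2h(w)[y,y']|\le2cm^{-1/2}$. Slicing at equally spaced levels shows that
$2\sqrt m\,\phi_1$ is a uniform limit of averages of such indicators. Hence
$|D^2h(w)[\phi_1,\phi_1]|\le\frac12cm^{-3/2}$ for all $w$. Since $\E\zeta=0$ and
$\beta\ge1$,
\[
 |\E h(X^*)-\E h(Z)|\le\tfrac14c\,\beta^2m^{-3/2}\le128\,c\,s^3 .
\]

\noindent\emph{The distances.} In either construction, the function
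\[
 h(w):=\max\Bigl\{0,\ s-\frac{\dist(\lambda(w),F)}{4\sqrt m}\Bigr\}
\]
is measurable, $1$-Lipschitz and bounded by $s$. By \eqref{eq:sep},
$\dbw(X^*,Z)\ge s/4$ for large $m$. This gives the two inequalities for $\dbw$.

Next, using an independent coin, let $X$ equal $X^*$ with probability $4s$ and $Z$
otherwise. This multiplies $\kappa_1$ and $\kappa_2$ by $4s$, so that
$\kappa_1=Cs^5$ in the first construction and $\kappa_2=Cs^4$ in the second. For
$K:=\lambda^{-1}(F)$ and large $m$, \eqref{eq:sep} gives
\[
 \IP(X\in K)\ge2s>\IP(Z\in K^s)+s .
\]
Hence $\dlp(X,Z)\ge s$, which gives the two inequalities for $\dlp$.

\smallskip\noindent\emph{The modulus of continuity.} Condition \eqref{eq:mod} is
preserved under mixtures. It is also preserved under sums of up to three processes,
with $b$ replaced by $9b$. So it is enough to check it, uniformly in $m$, for
$\Phi G$, $\Phi U\xi$ and $\beta\zeta\phi_1$.

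We have $\omega_{\Phi x}(\eps)\le\mu\|x\|$, where
$\mu:=\min\{\eps\sqrt m,1/\sqrt m\}$. Considering the cases $\eps\le1/m$ and
$\eps>1/m$ separately shows that
\[
 \mu^2\le\eps,\qquad \mu^2\log m\le\eps\log(e/\eps).
\]
For $V=G$ and for $V=U\xi$, each coordinate satisfies
$\IP(|V_j|\ge t)\le2e^{-t^2/2}$, by Hoeffding's inequality in the second case.
So, if $t^2\ge4\eps\log(e/\eps)$,
\[
 \IP(\omega_{\Phi V}(\eps)\ge t)\le2m\,e^{-t^2/(2\mu^2)}
 \le2e^{-t^2/(4\mu^2)}\le2e^{-t^2/(4\eps)} .
\]
For smaller $t$, the right side of \eqref{eq:mod} with $b=4$ exceeds $1$. Finally,
the modulus of $\beta\zeta\phi_1$ is at most
$\beta\mu\le\{8\eps\log(e/\eps)\}^{1/2}$. For $t$ up to this value, the right side
of \eqref{eq:mod} with $b=8$ exceeds $1$. This completes the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
The first construction also shows that the bound on $D^3g$ in
Lemma~\ref{lem:smooth} is optimal in $m$, up to the logarithm. Let $d=1$ and
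$f:=\min\{\frac14,\dist(\cdot,F)\}$. By \eqref{eq:count},
$\E f(G)-\E f(U\xi)\ge\frac18$. If $g$ is $C^3$ and $|g-f|\le\frac1{32}$, the same
replacement argument gives
\[
 \tfrac1{16}\le\E g(G)-\E g(U\xi)\le\tfrac12m^{-1/2}\sup_x\|D^3g(x)\| ,
\]
so that $\sup_x\|D^3g(x)\|\ge\sqrt m/8$.
\end{remark}

\end{document}
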